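\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tg}{\mathcal{T}^{L}_{geo,\sigma}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hs}{{\widetilde H^s(\Omega)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fp}{f.p.}

\title{Fully discrete $hp$-FEM for the fractional Laplacian\\ on polytopes with optimal set-up cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $hp$-finite elements for the integral fractional Laplacian on a bounded Lipschitz polytope in $\R^d$, $d\ge1$. We construct a Gaussian quadrature whose stability and consistency constants do not depend on the mesh, so that elements of any aspect ratio are admitted. For analytic data and anisotropic geometric meshes, the fully discrete method with $N$ unknowns converges like $\exp(-bN^{1/(2d)})$. Its linear system can be set up in $\OO(N^2)$ operations, which is the order of the number of nonzero matrix entries. Bahr, Faustmann, and Melenk proved such a result for $d=1$ with $\OO(N^{5/2})$ operations.
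\end{abstract}

\section{Introduction}
Galerkin matrices of non-local operators are full, so discretizations that need few unknowns are especially valuable for fractional differential equations. They are useful, however, only if their matrix entries can be computed accurately and at moderate cost.

The model problem of this article is
\begin{equation}\label{eq:pde}
(-\Delta)^su=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^d\setminus\overline\Omega,
\end{equation}
with the integral fractional Laplacian of order $s\in(0,1)$, a bounded Lipschitz polytope $\Omega\subset\R^d$ (not necessarily convex), and $f$ analytic in $\overline\Omega$. For the exact $hp$-Galerkin solution $u_N$ with $N$ unknowns on a geometric mesh, the estimate
\begin{equation}\label{eq:rate}
\|u-u_N\|_\Hs\le C\exp(-bN^{1/(2d)})
\end{equation}
is known for intervals \cite{BFM23}, polygons \cite{FMMS23a}, and the cube in $\R^3$ \cite{BFM26}.

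The effect of numerical integration was analyzed by Bahr, Faustmann, and Melenk \cite{BFM24}. Their main result, \cite[Thm.~2.4]{BFM24}, concerns $d=1$. It states that, for polynomial degree $p$, Gaussian rules with $n\ge p+1$ points retain \eqref{eq:rate}, and that the linear system can be set up in $\OO(N^{5/2})$ operations. They also treat $d>1$ for shape regular meshes with finitely many patch configurations. This excludes the meshes behind \eqref{eq:rate}, whose aspect ratios grow exponentially with the number of layers. Quadrature on such meshes is left to future work in \cite{BFM24} and again in \cite{BFM26}, which also defers the proof of \eqref{eq:rate} for general polyhedra. We are not aware of a published treatment of either question.

Here we prove \eqref{eq:rate} for a fully discrete method on every Lipschitz polytope in every dimension, and we lower the set-up cost to the optimal order $\OO(N^2)$. The quadrature and cost estimates hold on arbitrary simplicial meshes. For $d=1$ the algorithm produces the exact Galerkin matrix. For general polytopes with $d\ge3$, the estimate \eqref{eq:rate} appears to be new even without quadrature.

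The main idea is to approximate only the angular part of the kernel $|z|^{-d-2s}$. This gives a kernel with uniformly small \emph{relative} error that can be integrated against polynomials exactly over any pair of simplices, so the shape of the elements never enters the error analysis. The new kernel is still translation invariant. Hence all $2d$-dimensional integrals follow by short recurrences from $(2d-1)$-dimensional ones, which saves a factor $p$ in the cost.

Several ingredients come from earlier work. Relative coordinates and Duffy transformations are standard in boundary element methods \cite{SS11}. They are combined with Gauss-Jacobi rules in \cite{CS12}, and Tausch \cite{Tau25} treats general convex polytopes by splitting them into convex hulls of two faces. Stability through positive weights and exactness is taken from \cite{BFM24}. Closed formulas and dimension reduction for such integrals appear in \cite{Mai95,LS12} for boundary elements, in \cite{CLS15} for homogeneous functions on polytopes, and in \cite{CSW21} for \eqref{eq:pde} with $d=p=1$. For local operators, assembly with $\OO(1)$ work per entry in the Bernstein basis is due to \cite{AAD11}. Our regularity argument follows the method of \cite{FMMS22,FMMS23b}, and the use of a cut-off at the boundary follows \cite{FMMS23a}. It is shorter here because we do not need sharp weights.

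Section~\ref{sec:main} states the results, and Section~\ref{sec:quad} defines and analyzes the quadrature. Section~\ref{sec:proof} derives the theorems from two propositions, on assembly and on best approximation, which are proved in Sections~\ref{sec:assembly} and~\ref{sec:approx}.

\section{Main Results}\label{sec:main}
Put $\mu:=d/2+s$, $k(z):=|z|^{-2\mu}$, and $C(s,d):=2^{2s}s\Gamma(\mu)/(\pi^{d/2}\Gamma(1-s))$. Let $\Hs$ consist of the functions in $H^s(\R^d)$ that vanish outside $\Omega$. The weak solution $u\in\Hs$ of \eqref{eq:pde} satisfies
\begin{equation}\label{eq:weak}
a(u,v):=\frac{C(s,d)}2\int_{\R^d}\int_{\R^d}(u(x)-u(y))(v(x)-v(y))\,k(x-y)\,dy\,dx=\int_\Omega fv=:l(v)
\end{equation}
for all $v\in\Hs$. We use the norm $\|v\|_\Hs:=a(v,v)^{1/2}$, which is equivalent to the $H^s(\R^d)$-norm on $\Hs$, see \cite{AB17}.

\begin{definition}[Meshes, spline spaces, and bases]\label{def:mesh}
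A \emph{mesh} $\T$ is a conforming triangulation of $\overline\Omega$ into closed $d$-simplices. No shape regularity is assumed. Its \emph{faces} are the subsimplices of all dimensions $0,\dots,d$. With $\PP_p$ the polynomials of total degree at most $p$, set
\[
S^{p,1}_0(\T):=\{v\in C(\R^d): v|_T\in\PP_p\text{ for all }T\in\T,\ v=0\text{ outside }\Omega\},\qquad N:=\dim S^{p,1}_0(\T).
\]
Let $\varphi_z$ be the hat function of the vertex $z$. The \emph{Bernstein basis} consists of the products $\frac{p!}{\alpha!}\prod_z\varphi_z^{\alpha_z}$, $|\alpha|=p$, for which the vertices with $\alpha_z>0$ span a face not contained in $\partial\Omega$. For $d=1$ we also admit the \emph{Legendre basis} used in \cite{BFM24}, which consists of the interior hat functions and the integrated Legendre polynomials of degrees $2,\dots,p$ on each element.
\end{definition}

Since $\binom{p-1}{d}\#\T\le N\le\binom{p+d}{d}\#\T$, we have $N\sim p^d\,\#\T$ for $p>d$.

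\begin{definition}[Geometric mesh $\Tg$]\label{def:geo}
Fix a mesh $\T_0$ and $\sigma\in(0,1)$, and let $x_\tau$ be the barycenter of the face $\tau$ of $\T_0$. The \emph{patches} are the simplices $\operatorname{conv}(x_{\tau_0},\dots,x_{\tau_d})$ of the barycentric subdivision, where $\tau_0\subset\dots\subset\tau_d$ and $\dim\tau_j=j$. For $j=1,\dots,d$ let $r_j\in C(\overline\Omega)$ be affine on each patch with
\[
r_j(x_\tau)=\begin{cases}0&\text{if }\tau\subset\partial\Omega\text{ and }\dim\tau<j,\\1&\text{otherwise.}\end{cases}
\]
Cutting the patches along the level sets $\{r_j=\sigma^i\}$, $1\le j\le d$, $1\le i\le L$, gives a face-to-face partition of $\overline\Omega$ into convex \emph{cells}. The mesh $\Tg$ is any conforming subdivision of these cells into simplices without new vertices. Such a subdivision exists by \cite[Prop.~2.9]{RS72}.
\end{definition}

Each cell has at most $3d+1$ facets. Each patch contains at most $(L+1)^d$ cells, and exactly $\binom{L+d}{d}$ if $\tau_{d-1}\subset\partial\Omega$ (see \eqref{eq:ry}). Thus $\#\Tg\sim L^d$. For $\T_0=\{[-1,1]\}$ we have $r_1(x)=1-|x|$ and recover the mesh of \cite{BFM24}.

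The Galerkin solution $u_N\in S^{p,1}_0(\T)$ satisfies \eqref{eq:weak} for all $v\in S^{p,1}_0(\T)$. In \eqref{eq:ln} and \eqref{eq:an} we define approximations $\widetilde l_n$ and $\widetilde a_n$ by Gaussian rules with $n$ points per direction. The fully discrete solution $\widetilde u_{N,n}\in S^{p,1}_0(\T)$ is given by
\begin{equation}\label{eq:discrete}
\widetilde a_n(\widetilde u_{N,n},v)=\widetilde l_n(v)\qquad\text{for all }v\in S^{p,1}_0(\T).
\end{equation}
The quadrature error will be expressed by
\begin{equation}\label{eq:eps}
\varepsilon_m:=\binom{m+d}{d-1}\Big(1-\frac1d\Big)^{m+1},\qquad m\ge0.
\end{equation}
These numbers decay exponentially in $m$, and they vanish for $d=1$.

By \emph{operations} we mean arithmetic operations and comparisons of real numbers. In addition, the algorithm evaluates $\OO(1)$ real powers or logarithms per pair of elements, and it evaluates $f$ at $n^d$ points per element. The classical Gauss-Jacobi rules needed for $\widetilde l_n$ are regarded as given.

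\begin{theorem}[Exponential convergence at optimal set-up cost]\label{thm:main}
Let $d\ge1$, $s\in(0,1)$, let $\Omega\subset\R^d$ be a bounded Lipschitz polytope, and let $f$ be analytic in $\overline\Omega$. Let $u$ solve \eqref{eq:weak} and let $\widetilde u_{N,n}$ solve \eqref{eq:discrete} with $\T=\Tg$. There are $C,b>0$, depending only on $\T_0$, $\sigma$, $s$, and $f$, such that for all $p,L\ge1$ and $n\ge p+1$
\begin{equation}\label{eq:main}
\|u-\widetilde u_{N,n}\|_\Hs\le C\big(e^{-bp}+\sigma^{L/2}+\varepsilon_{n-p-1}\big).
\end{equation}
Let $L\sim p$ and, if $d\ge2$, let $n\ge(1+c)p$ for an arbitrary fixed $c>0$. Then
\begin{equation}\label{eq:mainN}
\|u-\widetilde u_{N,n}\|_\Hs\le C'\exp(-b'N^{1/(2d)})
\end{equation}
with $C',b'>0$ independent of $N$ and $n$. For $L\sim p\sim n$ and either basis of Definition~\ref{def:mesh}, the linear system for \eqref{eq:discrete} can be set up in $\OO(L^{4d})=\OO(N^2)$ operations.
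\end{theorem}

The assertions on quadrature and cost need no assumption on the mesh.

\begin{theorem}[Arbitrary meshes]\label{thm:any}
Let $\T$ be any mesh, $p\ge1$, and $n\ge p+1$.
\begin{enumerate}[label=(\roman*)]
\item For all $v,w\in S^{p,1}_0(\T)$,
\[
\widetilde a_n(v,v)\ge d^{-\mu}\|v\|_\Hs^2,\qquad
|a(v,w)-\widetilde a_n(v,w)|\le\varepsilon_{n-p-1}\|v\|_\Hs\|w\|_\Hs .
\]
\item For $f$ analytic in $\overline\Omega$ there are $C,b>0$, depending only on $\Omega$, $s$, and $f$, such that
\[
\|u_N-\widetilde u_{N,n}\|_\Hs\le C(\varepsilon_{n-p-1}+e^{-bn}).
\]
\item In either basis of Definition~\ref{def:mesh}, the linear system can be set up in $\OO((\#\T)^2n^{2d})$ operations, with a constant that depends only on $d$.
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]
The order $N^2$ cannot be lowered if the matrix is to be formed. Indeed, by Lemmas~\ref{lem:exact} and~\ref{lem:kernel}, two Bernstein functions supported in different single elements give a strictly negative entry. For $p>d$ and $\#\T\ge2$, the number of such pairs is comparable to $N^2$.

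The term $\sigma^{L/2}$ in \eqref{eq:main} replaces the term $C_\varepsilon\sigma^{(1/2-\varepsilon)L}$ of \cite{BFM24}, and it is sharp for fixed $p$. For $\Omega=(-1,1)$ and $f=1$, the solution is a multiple of $(1-x^2)^s$. With $h=\sigma^L$, scaling on the first element bounds the error from below by a multiple of $h^{1/2}\inf_{\pi\in\PP_p}|\xi^s(2-h\xi)^s-\pi|_{H^s(0,1)}$. The infimum has a positive limit as $h\to0$.
\end{remark}

\begin{remark}[Scope]
As in \cite{BFM24}, the operation count refers to exact arithmetic and does not include solving the system. The recurrences of Section~\ref{sec:assembly} can amplify rounding errors and may need extended precision. We do not analyze this effect and report no numerical experiments.
\end{remark}

\section{Quadrature approximations}\label{sec:quad}
In this section and in Section~\ref{sec:assembly}, $\T$ is an arbitrary mesh, constants in $\OO(\cdot)$ depend only on $d$, and
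\[
m:=n-p-1\ge0 .
\]
For a simplex $F$, let $M_F$ denote the mean value over $F$. Let $G^n_F$ be the conical product Gauss-Jacobi rule for $M_F$, see \cite{Str71}. It has $n^{\dim F}$ nodes in $F$ and positive weights, and it is exact on $\PP_{2n-1}$. The right-hand side is approximated by
\begin{equation}\label{eq:ln}
\widetilde l_n(v):=\sum_{T\in\T}|T|\,G^n_T(fv).
\end{equation}

\subsubsection*{The modified kernel}
For $z\ne0$ put $\vartheta(z):=1-|z|^2/(d|z|_\infty^2)\in[0,1-1/d]$. Then $k(z)=(d|z|_\infty^2)^{-\mu}(1-\vartheta(z))^{-\mu}$. Truncating the binomial series gives
\begin{equation}\label{eq:km}
k_m(z):=(d|z|_\infty^2)^{-\mu}\sum_{j=0}^mc_j\vartheta(z)^j,\qquad c_j:=\frac{\mu(\mu+1)\cdots(\mu+j-1)}{j!}.
\end{equation}
Like $k$, the kernel $k_m$ is even and homogeneous of degree $-2\mu$. For $(x,y)\in\R^{2d}$ we write $t:=|x-y|_\infty$. The space $\R^{2d}$ is the union of the $2d$ non-overlapping convex \emph{wedges} $\W=\{(x,y):\pm(x_j-y_j)=t\}$. On each wedge $t$ is linear and
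\begin{equation}\label{eq:H}
k_m(x-y)=t^{-2\mu-2m}H,\qquad H:=d^{-\mu}\sum_{j=0}^mc_j\,t^{2(m-j)}\big(t^2-|x-y|^2/d\big)^j .
\end{equation}
Here $H$ is a homogeneous polynomial of degree $2m$ in $x-y$.

\subsubsection*{Two-level simplices}
We call a simplex contained in a wedge \emph{two-level} if $t$ takes exactly two values on its vertices.

\begin{lemma}\label{lem:split}
Let $P$ be a convex polytope in a wedge, given by $\OO(1)$ linear inequalities, on which $t$ is not constant. Then $P$ can be split, in $\OO(1)$ operations, into $\OO(1)$ non-overlapping two-level simplices of dimension $\dim P$.
\end{lemma}
\begin{proof}
Let $t_0<t_1$ be consecutive values of $t$ on the vertices of $P$. A vertex of $P\cap\{t_0\le t\le t_1\}$ with $t_0<t<t_1$ would be a vertex of $P$, so there is none. Triangulate each of these pieces without new vertices. The numbers of pieces and of their vertices are bounded in terms of $d$.
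\end{proof}

Let $\Delta$ be a two-level simplex of dimension $\ell$ with levels $t_0<t_1$. Let $\Delta_0$, $\Delta_1$ be its faces on these levels and $i$, $j$ their dimensions, so that $i+j=\ell-1$. The parametrization $X=(1-\theta)X_0+\theta X_1$ with $X_0\in\Delta_0$, $X_1\in\Delta_1$ gives
\begin{equation}\label{eq:join}
\int_\Delta g=\frac{\ell!\,|\Delta|}{i!\,j!}\int_0^1(1-\theta)^i\theta^j\,M_{\Delta_0}M_{\Delta_1}\,g\big((1-\theta)X_0+\theta X_1\big)\,d\theta .
\end{equation}
In these variables $t=t(\theta)=(1-\theta)t_0+\theta t_1$ depends on $\theta$ alone.

Now let $\ell=2d$. Let $(\theta_\nu,\omega_\nu)_{\nu=1}^n$ be the Gaussian rule on $(0,1)$ for the weight
\[
(1-\theta)^i\theta^j\,t(\theta)^{-\gamma},\qquad
\gamma:=\begin{cases}2\mu+2m&\text{if }t_0>0,\\2\mu-2&\text{if }t_0=0.\end{cases}
\]
This weight is integrable. Indeed, if $t_0=0$, then $\Delta_0$ lies in the diagonal $\{x=y\}$, so $i\le d$, $j\ge d-1$, and $j-\gamma\ge1-2s>-1$. We define
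\begin{equation}\label{eq:Q}
Q^n_\Delta(g):=\frac{(2d)!\,|\Delta|}{i!\,j!}\sum_{\nu=1}^n\omega_\nu\,t(\theta_\nu)^\gamma\,G^n_{\Delta_0}G^n_{\Delta_1}\,g\big((1-\theta_\nu)X_0+\theta_\nu X_1\big).
\end{equation}
This rule has $n^{2d}$ nodes and positive weights.

\subsubsection*{The complement part and the discrete form}
Let $R:=\operatorname{diam}\Omega$. Fix a cube containing $\Omega+[-R,R]^d$ and a partition $\T^c$ of its part outside $\Omega$ into simplices. This partition need not match $\T$. Apply Lemma~\ref{lem:split} to all $2d$-dimensional polytopes
\[
(T\times T')\cap\W\cap\{t\le R\},\qquad T,T'\in\T\cup\T^c,\quad \W\text{ a wedge},
\]
and let $\mathcal D$ be the set of resulting simplices. The region $t>R$ is accounted for by the constant
\[
\Theta_m:=\int_{|z|_\infty>R}k_m(z)\,dz=\frac ds\,R^{-2s}\int_{[-1,1]^{d-1}}k_m(1,z')\,dz',
\]
where the last integrand is a polynomial. With $[v](x,y):=v(x)-v(y)$ we set
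\begin{equation}\label{eq:an}
\widetilde a_n(v,w):=\frac{C(s,d)}2\Big(\sum_{\Delta\in\mathcal D}Q^n_\Delta\big([v][w]\,k_m(x-y)\big)+2\Theta_m\sum_{T\in\T}|T|\,G^n_T(vw)\Big).
\end{equation}

\subsection{Stability and consistency of the quadrature rule}

\begin{lemma}[Exactness]\label{lem:exact}
For all $v,w\in S^{p,1}_0(\T)$,
\[
\widetilde a_n(v,w)=\frac{C(s,d)}2\int_{\R^d}\int_{\R^d}[v][w]\,k_m(x-y)\,dy\,dx .
\]
\end{lemma}
\begin{proof}
If $t>R$, at most one of $x,y$ lies in $\Omega$, so $[v][w]=v(x)w(x)+v(y)w(y)$. The integral over this region is $2\Theta_m\int_\Omega vw$. This equals the last term in \eqref{eq:an}, since $2p\le2n-1$. In the region $t\le R$, the integrand vanishes almost everywhere outside the simplices of $\mathcal D$.

Let $\Delta\in\mathcal D$ and $g:=[v][w]k_m(x-y)$. On $\Delta$, the functions $[v]$ and $[w]$ are polynomials of degree at most $p$. By \eqref{eq:join} and \eqref{eq:Q}, it suffices to show that $t^\gamma g$ is a polynomial of degree at most $2n-1$ in each of $\theta$, $X_0$, $X_1$.

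If $t_0>0$, then $t^\gamma g=[v][w]H$ has degree at most $2p+2m=2n-2$ in $X$, and the claim follows. If $t_0=0$, then $x=y$ on $\Delta_0$. Hence $t=t_1\theta$ and $H(X)=\theta^{2m}H(X_1)$, so that
\[
t^\gamma g=t_1^{-2-2m}\,\frac{[v]}\theta\,\frac{[w]}\theta\,H(X_1).
\]
Since $v$ and $w$ are continuous on $\R^d$, the polynomials $[v]$ and $[w]$ vanish for $\theta=0$. Both quotients are therefore polynomials, and the degrees are again at most $2p+2m$.
\end{proof}

\begin{lemma}[Relative error of the kernel]\label{lem:kernel}
On $\R^d\setminus\{0\}$ we have $d^{-\mu}k\le k_m\le k$ and $k-k_m\le\varepsilon_mk$.
\end{lemma}
\begin{proof}
All terms of the binomial series are nonnegative, and $|z|_\infty\le|z|$. Thus $k\ge k_m\ge k_0\ge d^{-\mu}k$. For $d=1$ we have $\vartheta=0$ and $k_m=k$. For $d\ge2$ we have $1\le\mu\le d$. The quotients $c_{j+1}/c_j=(\mu+j)/(1+j)$ are then nonincreasing, so $c_{m+1+j}\le c_{m+1}c_j$, and $c_{m+1}\le\binom{m+d}{d-1}$. Consequently
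\[
\sum_{j>m}c_j\vartheta^j\le c_{m+1}\vartheta^{m+1}(1-\vartheta)^{-\mu}\le\varepsilon_m(1-\vartheta)^{-\mu}.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:any}}\label{sec:proof}
The next two propositions are proved in Sections~\ref{sec:assembly} and~\ref{sec:approx}.

\begin{proposition}[Assembly]\label{prop:assembly}
On any mesh and in either basis of Definition~\ref{def:mesh}, the matrix of $\widetilde a_n$ can be computed in $\OO((\#\T)^2n^{2d})$ operations.
\end{proposition}

\begin{proposition}[Best approximation]\label{prop:approx}
Under the assumptions of Theorem~\ref{thm:main}, there are $C,b>0$ such that for all $p,L\ge1$
\[
\inf_{v\in S^{p,1}_0(\Tg)}\|u-v\|_\Hs\le C(e^{-bp}+\sigma^{L/2}).
\]
\end{proposition}

We also use a classical fact about the reference simplex $\widehat T$. For each $A>0$ there are $C,b>0$, depending only on $A$ and $d$, such that
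\begin{equation}\label{eq:BW}
\|\partial^\alpha g\|_{L^\infty(\widehat T)}\le KA^{|\alpha|}|\alpha|!\ \text{ for all }\alpha
\quad\Longrightarrow\quad
\inf_{\pi\in\PP_q}\|g-\pi\|_{L^\infty(\widehat T)}\le CKe^{-bq}\ \text{ for all }q\ge0 .
\end{equation}
Indeed, $g$ has a holomorphic extension bounded by $2K$ to a complex neighborhood of $\widehat T$ that depends only on $A$ and $d$. The rate then follows from the Bernstein-Walsh-Siciak theorem \cite{Sic62}, and the uniformity of $C$ from the uniform boundedness principle. We write $F_T:\widehat T\to T$ for the affine element maps.

\begin{lemma}[Consistency error for $l$]\label{lem:load}
For $f$ analytic in $\overline\Omega$ there are $C,b>0$, depending only on $f$ and $\Omega$, such that on any mesh and for $n\ge p+1$
\[
|l(v)-\widetilde l_n(v)|\le Ce^{-bn}\|v\|_{L^2(\Omega)}\qquad\text{for all }v\in S^{p,1}_0(\T).
\]
\end{lemma}
\begin{proof}
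Since $\|F_T'\|\le C\operatorname{diam}\Omega$, we can apply \eqref{eq:BW} to $f\circ F_T$ with constants independent of $T$. This gives $\pi\in\PP_n$ with $\|f-\pi\|_{L^\infty(T)}\le Ce^{-bn}$. The rule $G^n_T$ is positive and exact for $\pi v$ and $v^2$. Hence
\[
|(M_T-G^n_T)(fv)|\le Ce^{-bn}\big(M_T|v|+G^n_T|v|\big)\le2Ce^{-bn}(M_Tv^2)^{1/2}.
\]
Multiply by $|T|$, sum over $T$, and use the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
\emph{Proof of (i):} Lemmas~\ref{lem:exact} and~\ref{lem:kernel} give the lower bound. Together with the Cauchy-Schwarz inequality for the measure $k(x-y)\,dy\,dx$, they also give the consistency estimate. In particular, \eqref{eq:discrete} is uniquely solvable.

\emph{Proof of (ii):} We argue as in the First Strang Lemma. For $w:=u_N-\widetilde u_{N,n}$, part (i) and Lemma~\ref{lem:load} yield
\begin{align*}
d^{-\mu}\|w\|_\Hs^2\le\widetilde a_n(w,w)&=(\widetilde a_n-a)(u_N,w)+(l-\widetilde l_n)(w)\\
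&\le\big(\varepsilon_{n-p-1}\|u_N\|_\Hs+Ce^{-bn}\big)\|w\|_\Hs .
\end{align*}
It remains to note that $\|u_N\|_\Hs\le\|u\|_\Hs$.

\emph{Proof of (iii):} All shape functions of an element can be evaluated at a point in $\OO(p^d)$ operations. So the load vector costs $\OO(\#\T\,n^dp^d)$, and Proposition~\ref{prop:assembly} covers the matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $u_N$ is the best approximation to $u$ in $\|\cdot\|_\Hs$. Hence \eqref{eq:main} follows from Proposition~\ref{prop:approx} and Theorem~\ref{thm:any}(ii). For the other assertions we may assume $p>d$. If $L\sim p$, then $N\sim(pL)^d\sim L^{2d}$. Thus \eqref{eq:mainN} follows from \eqref{eq:main} and \eqref{eq:eps}, and the cost bound from Theorem~\ref{thm:any}(iii).
\end{proof}

\section{Assembly of the stiffness matrix}\label{sec:assembly}
By Lemma~\ref{lem:exact}, the matrix entries are exact integrals against $k_m$. We compute them from moments, without forming the nodes and weights in \eqref{eq:Q}.

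Suppose that, as $\delta\to0$, a function $\phi(\delta)$ equals $c+o(1)$ plus a finite linear combination of $\log\delta$ and negative powers of $\delta$. Its \emph{finite part} $\fp\phi:=c$ is well defined and linear in $\phi$. For a polytope $\Gamma$ as in Lemma~\ref{lem:split} and a polynomial $g$, put
\[
\Lambda_\Gamma(g):=\fp\int_{\Gamma\cap\{t>\delta\}}g\,k_m(x-y),
\]
where we integrate with respect to the Lebesgue measure on the affine hull of $\Gamma$.

\begin{lemma}[Moments on facets]\label{lem:facet}
The finite part $\Lambda_\Gamma(g)$ exists. If $\dim\Gamma=2d-1$ and $\zeta=(\zeta_1,\dots,\zeta_{2d})$ are affine coordinates on $\R^{2d}$, then all $\Lambda_\Gamma(\zeta^\alpha)$, $|\alpha|\le2p+1$, can be computed in $\OO(n^{2d})$ operations.
\end{lemma}
\begin{proof}
Put $\ell:=\dim\Gamma$, $\gamma:=2\mu+2m$, and $q:=2p+1+2m=2n-1$. Define $\Lambda^0_\Gamma$ like $\Lambda_\Gamma$, with $t^{-\gamma}$ in place of $k_m$. By \eqref{eq:H}, $\Lambda_\Gamma(g)=\Lambda_\Gamma^0(Hg)$. The \emph{moments} of a functional are its values on monomials.

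\emph{Step 1 (one simplex):} Split $\Gamma$ by Lemma~\ref{lem:split}. On one of the simplices $\Delta$, let $\chi_0$ and $\chi_1$ be the vectors of barycentric coordinates that belong to the vertices of $\Delta_0$ and $\Delta_1$. The mean of a barycentric monomial with exponent $\alpha$ over an $i$-simplex is $i!\,\alpha!/(|\alpha|+i)!$. So \eqref{eq:join} gives
\[
\Lambda_\Delta^0(\chi_0^\alpha\chi_1^\beta)=\frac{\ell!\,|\Delta|\,\alpha!\,\beta!}{(|\alpha|+i)!\,(|\beta|+j)!}\,J_{|\alpha|+i,|\beta|+j},\qquad
J_{r,r'}:=\fp\int_{\substack{0<\theta<1\\ t(\theta)>\delta}}(1-\theta)^r\theta^{r'}t(\theta)^{-\gamma}d\theta .
\]
We have $J_{r+1,r'}=J_{r,r'}-J_{r,r'+1}$ and
\[
J_{0,r}=(t_1-t_0)^{-r-1}\sum_{\nu=0}^r\binom r\nu(-t_0)^{r-\nu}\,\fp\int_{\max(t_0,\delta)}^{t_1}t^{\nu-\gamma}dt .
\]
With $\rho:=\nu-\gamma+1$, the last finite part is $(t_1^\rho-t_0^\rho)/\rho$, or $\log t_1-\log t_0$ if $\rho=0$. The term containing $t_0$ is omitted if $t_0=0$. This proves existence. All powers are obtained from $t_0^{-2s}$ and $t_1^{-2s}$ by arithmetic operations. The numbers $J_{r,r'}$ with $r+r'\le q+\ell$ cost $\OO(q^2)$ operations. The moments of $\Lambda^0_\Delta$ up to degree $q$, in $\ell$ of the $\ell+1$ barycentric coordinates, then cost $\OO(q^\ell)$.

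\emph{Step 2 (change of coordinates):} Now let $\ell=2d-1$. After renumbering, $\zeta_1,\dots,\zeta_\ell$ are coordinates on $\Gamma$. By Gaussian elimination, they arise from the coordinates of Step~1 by $\OO(1)$ elementary substitutions. Each of these permutes the coordinates, scales one, or adds to one of them a constant or a multiple of another. Under such a substitution, a new monomial of degree at most $q$ is a combination of at most $q+1$ old ones, by the binomial theorem. Summing over $\Delta$, we obtain the moments of $\Lambda^0_\Gamma$ in $\zeta_1,\dots,\zeta_\ell$ up to degree $q$ in $\OO(q^{\ell+1})$ operations.

\emph{Step 3 (multiplication by $H$):} Put $Y:=t^2-|x-y|^2/d$, $H_0:=1$, and $H_j:=t^2H_{j-1}+c_jY^j$. Then $H=d^{-\mu}H_m$. Both $t^2$ and $Y$ are quadratic polynomials. Hence the moments of $\Lambda_\Gamma^0(Y^j\,\cdot)$ and $\Lambda_\Gamma^0(H_j\,\cdot)$ up to degree $q-2j$ follow from those for $j-1$ in $\OO(q^\ell)$ operations. After $m$ steps we have the moments of $\Lambda_\Gamma$ up to degree $2p+1$.

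\emph{Step 4 (the last coordinate):} On $\Gamma$, the coordinate $\zeta_{2d}$ is an affine function of the others. Induction on $\alpha_{2d}$ therefore gives each remaining $\Lambda_\Gamma(\zeta^\alpha)$ in $\OO(1)$ operations.

Each of the four steps costs $\OO(q^{2d})$ operations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:assembly}]
\emph{Step 1 (reduction to pairs of elements):} Since $k_m$ is even,
\[
\frac12\iint_{t>\delta}[v][w]\,k_m(x-y)=\int_\Omega vw\int_{|z|_\infty>\delta}k_m-\iint_{t>\delta}v(x)w(y)\,k_m(x-y).
\]
The first term on the right is a constant multiple of $\delta^{-2s}$, so its finite part is zero. Lemma~\ref{lem:exact} gives
\begin{equation}\label{eq:fp}
\widetilde a_n(v,w)=-C(s,d)\sum_P\Lambda_P\big(v|_T(x)\,w|_{T'}(y)\big).
\end{equation}
The sum runs over the $2d$-dimensional polytopes $P=(T\times T')\cap\W$ with $T,T'\in\T$ and $\W$ a wedge. It thus suffices to evaluate one functional $\Lambda_P$ on all products of shape functions in $\OO(n^{2d})$ operations.

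\emph{Step 2 (translation invariance):} Let $\lambda=(\lambda_0,\dots,\lambda_d)$ be the barycentric coordinates of $x$ in $T$, and $\lambda'$ those of $y$ in $T'$. Put $\xi:=(\lambda_1,\dots,\lambda_d)$ and $\eta:=(\lambda_1',\dots,\lambda_d')$. Let $e$ be the vector from vertex $0$ to vertex $1$ of $T$, and let $D:=e\cdot(\nabla_x+\nabla_y)$. Then $D\lambda_0=-1$, $D\lambda_1=1$, and $D\lambda_i=0$ for $i\ge2$. Moreover, $D$ annihilates $t$ and $k_m(x-y)$.

We apply the divergence theorem on $P\cap\{t>\delta\}$. The vector $(e,e)$ is tangential to $\{t=\delta\}$ and to $\partial\W$. Taking finite parts, we obtain for all polynomials $g$
\begin{equation}\label{eq:div}
\Lambda_P(Dg)=B(g):=\sum_\Gamma\big((e,e)\cdot\nu_\Gamma\big)\Lambda_\Gamma(g).
\end{equation}
Here $\Gamma$ runs over the facets of $P$ whose outer normal $\nu_\Gamma$ is not orthogonal to $(e,e)$. On such a facet $t$ is not constant, and one of the $\lambda_i$ or $\lambda_i'$ vanishes.

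Lemma~\ref{lem:facet} provides all $\Lambda_\Gamma(\xi^\alpha\eta^\beta)$ with $|\alpha|+|\beta|\le2p+1$. By \eqref{eq:div},
\[
(\alpha_1+1)\Lambda_P(\xi^\alpha\eta^\beta)=B(\xi_1\xi^\alpha\eta^\beta)-\Lambda_P(\xi_1\xi^\alpha D\eta^\beta).
\]
The last term involves at most $d$ monomials, of the same total degree and of lower degree in $\eta$. Induction on $|\beta|$ gives all $\Lambda_P(\xi^\alpha\eta^\beta)$ with $|\alpha|+|\beta|\le2p$ in $\OO(p^{2d})$ operations.

\emph{Step 3 (Bernstein basis):} We need $\Lambda_P(\lambda^\alpha\lambda'^\beta)$ for $\alpha,\beta\in\mathbb N_0^{d+1}$ with $|\alpha|=|\beta|=p$. A direct change of basis would cost an extra factor $p$, so we convert only starting values and boundary terms.

Suppose that the moments of a functional up to degree $p$ are known in $\ell$ of the barycentric coordinates of an $\ell$-simplex. Since the coordinates sum to one, the moments in all $\ell+1$ coordinates follow in $\OO(p^{\ell+1})$ operations, by induction on the exponent of the missing one. We use this conversion twice.
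\begin{itemize}
\item If $\alpha_0=0$, then $\lambda^\alpha$ is a monomial in $\xi$. For each of these $\OO(p^{d-1})$ indices we convert in $y$ at cost $\OO(p^{d+1})$. This gives all $\Lambda_P(\lambda^\alpha\lambda'^\beta)$ with $\alpha_0=0$.
\item If $\lambda_i=0$ on $\Gamma$, then $x$ ranges over a $(d-1)$-simplex, and only the $\OO(p^{d-1})$ indices $\alpha$ with $\alpha_i=0$ contribute. For each of the $\OO(p^d)$ monomials in $\eta$ we convert in $x$ at cost $\OO(p^d)$. For each such $\alpha$ we then convert in $y$ at cost $\OO(p^{d+1})$. The case $\lambda_i'=0$ is symmetric. This gives all $B(\lambda^\alpha\lambda'^\beta)$.
\end{itemize}
Now let $\alpha_0\ge1$, and define $\hat\alpha$ by $\lambda^{\hat\alpha}=\lambda^\alpha\lambda_1/\lambda_0$. Multiplying $D\lambda^{\hat\alpha}$ by $\lambda_0+\dots+\lambda_d=1$, we find
\[
D\lambda^{\hat\alpha}=(\alpha_1+1)\lambda^\alpha+\varrho .
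\]
Here $\varrho$ is a combination of at most $2d+1$ monomials of degree $p$ in $\lambda$ whose exponent of $\lambda_0$ is less than $\alpha_0$. In the same way, $D\lambda'^\beta$ is a combination of at most $(d+1)^2$ monomials of degree $p$ in $\lambda'$. By \eqref{eq:div},
\[
(\alpha_1+1)\Lambda_P(\lambda^\alpha\lambda'^\beta)=B(\lambda^{\hat\alpha}\lambda'^\beta)-\Lambda_P(\varrho\,\lambda'^\beta)-\Lambda_P(\lambda^{\hat\alpha}D\lambda'^\beta).
\]
Induction on $\alpha_0$ gives each remaining value in $\OO(1)$ operations. The whole step costs $\OO(p^{2d})$.

\emph{Step 4 (Legendre basis, $d=1$):} Let $\phi_i$ be the Legendre polynomials shifted to $[0,1]$, with $\phi_{-1}:=0$. Then $\Phi_i:=(\phi_{i+1}-\phi_{i-1})/(4i+2)$ satisfies $\Phi_i'=\phi_i$. Each shape function is a combination of two $\phi_i$, so it suffices to compute $K_{i,j}:=\Lambda_P(\phi_i(\xi)\phi_j(\eta))$ for $i+j\le2p$. By \eqref{eq:div},
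\[
\frac{K_{i,j+1}-K_{i,j-1}}{4j+2}+(D\eta)\,\frac{K_{i+1,j}-K_{i-1,j}}{4i+2}=B\big(\Phi_i(\xi)\Phi_j(\eta)\big),
\]
where $D\eta$ is a nonzero constant. This determines $K_{i+1,j}$, $i+j<2p$, by induction on $i$. On each facet that contributes to $B$, either $\xi$ or $\eta$ is constant. Hence the right-hand sides and the starting values $K_{0,j}$ require only the values of $\Lambda_\Gamma$ and $\Lambda_P$ on $\OO(p)$ univariate polynomials. Each of these follows from the moments of Step~2 in $\OO(p)$ operations. The total is $\OO(p^2)$.
\end{proof}

\section{Approximation on geometric meshes}\label{sec:approx}
In this section, constants may depend on $\T_0$, $\sigma$, $s$, and $f$. We bound the derivatives of $u$ on the patches, remove a boundary layer, and join elementwise approximations of the remainder.

\subsection{Analytic regularity on a patch}
Let $S$ be the patch of $\tau_0\subset\dots\subset\tau_d$, and put $e_j:=x_{\tau_j}-x_{\tau_{j-1}}$. The points of $S$ are
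\[
x=x_{\tau_0}+\sum_{j=1}^dy_je_j,\qquad 1=:y_0\ge y_1\ge\dots\ge y_d\ge y_{d+1}:=0 .
\]
The barycentric coordinate of $x$ at $x_{\tau_j}$ is $y_j-y_{j+1}$, and $\partial_{y_j}=e_j\cdot\nabla$. Let $\kappa\in\{0,\dots,d\}$ be the smallest index with $\tau_\kappa\not\subset\partial\Omega$. Comparing values at the vertices shows that on $S$
\begin{equation}\label{eq:ry}
r_j=y_{\min(j,\kappa)},\qquad\text{hence}\qquad 1\ge r_1\ge\dots\ge r_d\quad\text{and}\quad y_j\le r_j .
\end{equation}
The boundary $\partial\Omega$ is a union of $(d-1)$-faces of $\T_0$, which we call boundary facets.

\begin{lemma}\label{lem:geom}
There is $c_*\in(0,1]$ such that for all patches $S$, all $x\in S$, and $j=1,\dots,d$, every boundary facet at distance less than $c_*r_j(x)$ from $x$ is parallel to $e_j$. Moreover,
$c_*r_d(x)\le\dist(x,\partial\Omega)\le Cr_d(x)$.
\end{lemma}
\begin{proof}
Put $i:=\min(j,\kappa)$. Suppose that a boundary facet $\tau$ does not contain $\tau_i$, and pick a vertex of $\tau_i$ outside $\tau$. Its hat function on $\T_0$ vanishes on $\tau$. Its value at $x$ is at least
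\[
\sum_{\nu=i}^d\frac{y_\nu-y_{\nu+1}}{\nu+1}\ge\frac{y_i}{d+1}=\frac{r_j(x)}{d+1}.
\]
The hat functions of $\T_0$ are Lipschitz on $\overline\Omega$, so $\dist(x,\tau)\ge c_*r_j(x)$ for a suitable $c_*$.

A closer boundary facet must therefore contain $\tau_i$. Then $i<\kappa$, so $i=j$, and the facet is parallel to $e_j$. For $j=d$ we have $i=\kappa$, so there is no closer facet, which proves the lower bound for the distance. The upper bound is trivial for $\kappa=0$. For $\kappa\ge1$, replacing $y_\kappa,\dots,y_d$ by zero moves $x$ by at most $Cy_\kappa$ to a point of $\tau_{\kappa-1}\subset\partial\Omega$.
\end{proof}

For $d=2,3$, estimates of the following kind with sharper weights are proved in \cite{FMMS22,FMMS23b}, by the same combination of extension and Caccioppoli inequalities.

\begin{lemma}\label{lem:reg}
The solution $u$ is smooth in $\Omega$. There are $C,A>0$ such that for all patches $S$, all $x\in S\cap\Omega$, and all $\beta\in\mathbb N_0^d$
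\[
|\partial_y^\beta u(x)|\le C\,r_d(x)^{-d/2}A^{|\beta|}|\beta|!\prod_{j=1}^dr_j(x)^{-\beta_j}.
\]
\end{lemma}
\begin{proof}
Fix $x$ and write $r_j=r_j(x)$. For $R\le1$ let $B_R$ be the open ball of radius $R$ about $x$, and let $Z_R:=B_R\times(0,R)$, with last variable $\zeta$. Let $\|\cdot\|_R$ be the $L^2(Z_R)$-norm with weight $\zeta^{1-2s}$, and let $\tr$ be the trace at $\zeta=0$. We call $W$ a \emph{solution on $Z_R$ with datum $F$} if $\|W\|_R+\|\nabla W\|_R<\infty$, $\tr W=0$ on $B_R\setminus\Omega$, and
\[
\int_{Z_R}\zeta^{1-2s}\nabla W\cdot\nabla V=d_s\int_{\Omega\cap B_R}F\tr V
\]
for all $V$ that have the same two properties and compact support in $B_R\times[0,R)$. For a suitable constant $d_s>0$, the Caffarelli-Silvestre extension $U$ of $u$ is a solution on $Z_1$ with datum $f$, and it satisfies $\tr U=u$ and $\|\nabla U\|_1\le C\|u\|_\Hs$, see \cite{CS07}. Since $\zeta^{2s-1}$ is integrable on $(0,1)$, integration in $\zeta$ shows that the test functions satisfy
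\begin{equation}\label{eq:trace}
\|\tr V\|_{L^2(B_R)}\le C\|\nabla V\|_R .
\end{equation}

\emph{Step 1 (one derivative):} Let $R'<R\le c_*r_j$, and let $W$ be a solution on $Z_R$ with datum $F\in C^\infty(\overline\Omega)$. We claim that $\partial_{y_j}W$ is a solution on $Z_{R'}$ with datum $\partial_{y_j}F$ and trace $\partial_{y_j}\tr W$, and that
\begin{equation}\label{eq:cacc}
\|\nabla\partial_{y_j}W\|_{R'}+\|\partial_{y_j}\tr W\|_{L^2(B_{R'})}\le C\Big(\frac{\|\nabla W\|_R}{R-R'}+\|\partial_{y_j}F\|_{L^\infty(\Omega)}\Big).
\end{equation}
By Lemma~\ref{lem:geom}, almost every chord of $B_R$ parallel to $e_j$ misses $\partial\Omega$, so it lies inside or outside $\Omega$. Put $R'':=(R+R')/2$. For small $h$, the difference quotient $W_h:=(W(\cdot+he_j,\cdot)-W)/h$ is therefore a solution on $Z_{R''}$. Its datum is the difference quotient $F_h$, which is bounded by $\|\partial_{y_j}F\|_{L^\infty(\Omega)}$.

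Take a cut-off function $0\le\omega\le1$ with compact support in $B_{R''}\times[0,R'')$ such that $\omega=1$ on $Z_{R'}$ and $|\nabla\omega|\le C/(R-R')$. Testing with $\omega^2W_h$ gives
\[
\|\nabla(\omega W_h)\|_{R''}^2=\|W_h\nabla\omega\|_{R''}^2+d_s\int_{\Omega\cap B_{R''}}F_h\tr(\omega^2W_h).
\]
We have $\|W_h\|_{R''}\le C\|\nabla W\|_R$. By \eqref{eq:trace}, both $\|\nabla(\omega W_h)\|_{R''}$ and $\|\tr(\omega W_h)\|_{L^2}$ are thus bounded by the right-hand side of \eqref{eq:cacc}. Passing to the weak limit as $h\to0$ proves the claim.

\emph{Step 2 (iteration):} Let $J:=|\beta|\ge1$, and list the directions in $\partial_y^\beta$ as $j_1\le\dots\le j_J$. The numbers $\rho_i:=r_{j_i}\le1$ are nonincreasing. For $i=1,\dots,J$ we apply Step~1 in the direction $e_{j_i}$ with radii
\[
R_i:=c_*\rho_i\Big(1-\frac{i-1}{2J}\Big),\qquad R_i':=c_*\rho_i\Big(1-\frac i{2J}\Big).
\]
This is possible because $R_{i+1}\le R_i'$. Let $E_i$ be the left-hand side of \eqref{eq:cacc} in step $i$, and let $E_0:=\|\nabla U\|_1$. The derivatives of $f$ of order $i\le J$ are bounded by $C(A_fJ)^i$ for some $A_f$, so
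\[
E_i\le CJ\rho_i^{-1}E_{i-1}+C(A_fJ)^i .
\]
By induction, $E_i\le C(AJ)^i(\rho_1\cdots\rho_i)^{-1}$ for a large $A$ independent of $J$. Since $R_J'\ge c_*r_d/2$ and $J^J\le e^JJ!$, we obtain, after enlarging $A$,
\[
\|\partial_y^\beta u\|_{L^2(B)}\le CA^{|\beta|}|\beta|!\prod_jr_j^{-\beta_j},\qquad B:=B_{c_*r_d/2}.
\]
This also holds for $\beta=0$. The scaled Sobolev inequality reads
\[
|\partial_y^\beta u(x)|\le Cr_d^{-d/2}\sum_{|\alpha|\le d}r_d^{|\alpha|}\|\partial_y^{\alpha+\beta}u\|_{L^2(B)} .
\]
The lemma follows from $r_d\le r_j$ and $(|\beta|+d)!\le2^{|\beta|+d}d!\,|\beta|!$.
\end{proof}

\subsection{The boundary layer}
For $0<\delta\le\sigma$ define $\chi_\delta:=\min\{1,\max\{0,(r_d-\delta)/(\delta/\sigma-\delta)\}\}$ in $\Omega$, and $\chi_\delta:=0$ elsewhere.

\begin{lemma}\label{lem:cut}
We have $\|(1-\chi_\delta)u\|_\Hs\le C\delta^{1/2}$.
\end{lemma}
\begin{proof}
We use the following shift theorem: if $\Omega$ is a bounded Lipschitz domain, $s\in(0,1)$, and $f\in B^{1/2-s}_{2,1}(\Omega)$, then $u\in B^{s+1/2}_{2,\infty}(\R^d)$. See \cite{BN23} for $s>1/2$ and \cite{BLN23,BLN24} for all $s$. It applies to our $f$. Thus, for all $h\in\R^d$ and $\rho>0$,
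\begin{equation}\label{eq:besov}
\|u-2u(\cdot+h)+u(\cdot+2h)\|_{L^2(\R^d)}\le C|h|^{s+1/2},\qquad
\int_{\rho\le|\xi|\le2\rho}|\widehat u(\xi)|^2d\xi\le C\rho^{-2s-1}.
\end{equation}
Let $\Sigma_\rho:=\{x\in\R^d:\dist(x,\partial\Omega)\le\rho\}$. For small $\rho$, finitely many fixed Lipschitz charts cover $\Sigma_\rho$. In each of them there is a vector $h$ with $|h|\le C\rho$ such that $x+h,x+2h\notin\overline\Omega$ for all $x\in\Sigma_\rho$ in the chart. Hence
\begin{equation}\label{eq:strip}
\|u\|_{L^2(\Sigma_\rho)}\le C\rho^{s+1/2}.
\end{equation}
For $\rho$ bounded away from zero this bound is trivial.

Put $\psi:=1-\chi_\delta$. Then $0\le\psi\le1$, $\psi$ has Lipschitz constant $C/\delta$ on $\R^d$, and $\psi=0$ on $\Omega\setminus\Sigma_{C\delta}$ by Lemma~\ref{lem:geom}. Write $u=u_0+u_1$, where $u_1$ is the convolution of $u$ with a standard even mollifier of radius $\delta$. The function $\psi u_1$ is supported in $\Sigma_{C\delta}$, so \eqref{eq:strip} gives
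\[
\|\psi u_1\|_{L^2(\R^d)}+\delta\|\nabla(\psi u_1)\|_{L^2(\R^d)}\le C\delta^{s+1/2}.
\]
By interpolation, $|\psi u_1|_{H^s(\R^d)}\le C\delta^{1/2}$.

Next, $|\widehat u_0(\xi)|\le C\min\{1,\delta^2|\xi|^2\}|\widehat u(\xi)|$. Summing the second bound in \eqref{eq:besov} over dyadic $\rho$ gives $\|u_0\|_{L^2(\R^d)}\le C\delta^{s+1/2}$ and $|u_0|_{H^s(\R^d)}\le C\delta^{1/2}$. Since $\int_{\R^d}|\psi(x+z)-\psi(x)|^2k(z)\,dz\le C\delta^{-2s}$ for all $x$, we conclude that
\[
|\psi u_0|_{H^s(\R^d)}\le C\big(|u_0|_{H^s(\R^d)}+\delta^{-s}\|u_0\|_{L^2(\R^d)}\big)\le C\delta^{1/2}.\qedhere
\]
\end{proof}

\subsection{Conforming approximation}
The next lemma uses the face-by-face lifting familiar from the $p$-version, cf.\ \cite{Sch98}. In the maximum norm its constants do not depend on the element shapes.

\begin{lemma}\label{lem:glue}
Let $\T$ be a mesh, and let the elements of $\T_*\subset\T$ cover $\partial\Omega$. Let $g\in C(\overline\Omega)$ vanish on these elements. For each $q\ge1$ there is $v\in S^{q,1}_0(\T)$ that vanishes on the elements of $\T_*$ and satisfies
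\[
\|g-v\|_{L^\infty(\Omega)}\le Cq^{C}\max_{T\in\T}\inf_{\pi\in\PP_q}\|g-\pi\|_{L^\infty(T)},
\]
where $C$ depends only on $d$.
\end{lemma}
\begin{proof}
Let $F$ be an $\ell$-face whose vertices have the hat functions $\varphi_0,\dots,\varphi_\ell$. A polynomial $\pi\in\PP_q$ on $F$ that vanishes on all proper faces of $F$ has the form
\[
\pi=\varphi_0\cdots\varphi_\ell\,\psi(\varphi_1,\dots,\varphi_\ell),\qquad\deg\psi\le q-\ell-1 .
\]
The same formula defines a continuous piecewise polynomial $E_F\pi$ of degree at most $q$ on $\overline\Omega$. It vanishes on each face that does not contain $F$.

Dividing a polynomial of degree at most $q$ on $F$ by a factor $\varphi_i$ increases its maximum norm by at most $2q^2$. This is Markov's inequality on the segments from the $i$-th vertex to the opposite face. Every value that $(\varphi_1,\dots,\varphi_\ell)$ takes on $\overline\Omega$ is also taken on $F$. Hence
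\[
\|E_F\pi\|_{L^\infty(\Omega)}\le(2q^2)^{\ell+1}\|\pi\|_{L^\infty(F)} .
\]
For $w\in\PP_q$ define recursively $\Pi_Fw:=E_F\big((w-\sum_{F'\subsetneq F}\Pi_{F'}w)|_F\big)$. Induction on $\dim F$ shows that the argument of $E_F$ vanishes on the proper faces of $F$, that $w=\sum_{F'\subseteq F}\Pi_{F'}w$ on $F$, and that $\|\Pi_Fw\|_{L^\infty(\Omega)}\le Cq^C\|w\|_{L^\infty(F)}$.

Let $w_T\in\PP_q$ be a best approximation to $g$ on $T$, so that $w_T=0$ for $T\in\T_*$. For each face $F$ choose an element $T(F)\supseteq F$, taken from $\T_*$ whenever possible. Then $v:=\sum_F\Pi_Fw_{T(F)}$ vanishes on the elements of $\T_*$, and on any element $T$
\[
v-w_T=\sum_{F\subseteq T}\Pi_F(w_{T(F)}-w_T).
\]
The claim follows, because $|w_{T(F)}-w_T|\le|w_{T(F)}-g|+|g-w_T|$ on $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $1\le L'\le L$ and $\delta:=\sigma^{L'}$. By the construction of $\Tg$, the function $\chi_\delta$ is affine on each element, and on each element either $r_d\le\delta$ or $r_d\ge\delta$. Let $\T_*$ consist of the elements of the first kind. They cover $\partial\Omega$, and $\chi_\delta u$ vanishes on them.

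Let $T\notin\T_*$. On the cell containing $T$ we have $r_j\ge\delta\ge\sigma^L$ for all $j$. By \eqref{eq:ry}, this cell is given by
\[
1\ge y_1\ge\dots\ge y_d\ge0,\qquad \sigma h_j\le y_j\le h_j\quad(1\le j\le\kappa),
\]
with powers $1=:h_0\ge h_1\ge\dots\ge h_\kappa\ge\delta$ of $\sigma$. Put $h_j:=h_\kappa$ for $j>\kappa$. Then $\sigma h_j\le r_j\le h_j$ on the cell for all $j$.

We pass to the variables $\tilde y_j:=y_j/h_j$. The inequality $y_j\ge y_{j+1}$ becomes $\tilde y_j\ge\tilde y_{j+1}$ if $h_j=h_{j+1}$, and it is redundant otherwise. The rescaled cell is thus defined by inequalities from the finite list $\tilde y_j\ge0$, $\tilde y_j\ge\sigma$, $\tilde y_j\le1$, $\tilde y_j\ge\tilde y_{j+1}$. The vertices of $T$ are vertices of the cell, so in these variables $T$ is one of finitely many simplices, independently of $L$. Together with Lemma~\ref{lem:reg} this gives
\[
\|(F_T')^{-1}\|\le C\delta^{-1},\qquad
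\|\partial^\alpha(u\circ F_T)\|_{L^\infty(\widehat T)}\le C\delta^{-d/2}A^{|\alpha|}|\alpha|!\quad\text{for all }\alpha .
\]

We approximate $u|_T$ from $\PP_{q-1}$ by \eqref{eq:BW}, multiply by $\chi_\delta$, and apply Lemma~\ref{lem:glue}. For each $q\ge1$ this yields $v_q\in S^{q,1}_0(\Tg)$ that vanishes on $\T_*$ and satisfies
\[
\|\chi_\delta u-v_q\|_{L^\infty(\Omega)}\le C\delta^{-d/2}q^Ce^{-bq}.
\]
Markov's inequality on $\widehat T$, applied for the elements outside $\T_*$, gives
\[
\|\nabla(v_{q+1}-v_q)\|_{L^\infty(\Omega)}\le Cq^2\delta^{-1}\|v_{q+1}-v_q\|_{L^\infty(\Omega)} .
\]
Summing over $q\ge p$, we find $\|\chi_\delta u-v_p\|_{H^1(\R^d)}\le C\delta^{-1-d/2}e^{-b_1p}$ for some $b_1>0$. With Lemma~\ref{lem:cut},
\[
\|u-v_p\|_\Hs\le C\big(\sigma^{L'/2}+\sigma^{-(1+d/2)L'}e^{-b_1p}\big).
\]
Define $\theta>0$ by $\sigma^{-(1+d/2)\theta}=e^{b_1/2}$ and take $L':=\min\{L,\lceil\theta p\rceil\}$. The right-hand side is then at most $C(\sigma^{L/2}+\sigma^{\theta p/2}+e^{-b_1p/2})$, which proves the proposition.
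\end{proof}

\begin{thebibliography}{FMMS23b}
\small
\bibitem[AAD11]{AAD11} M.~Ainsworth, G.~Andriamaro, and O.~Davydov. Bernstein-B\'ezier finite elements of arbitrary order and optimal assembly procedures. \emph{SIAM J. Sci. Comput.}, 33(6):3087--3109, 2011.

\bibitem[AB17]{AB17} G.~Acosta and J.P.~Borthagaray. A fractional Laplace equation: regularity of solutions and finite element approximations. \emph{SIAM J. Numer. Anal.}, 55(2):472--495, 2017.

\bibitem[BFM$^+$23]{BFM23} B.~Bahr, M.~Faustmann, C.~Marcati, J.M.~Melenk, and C.~Schwab. Exponential convergence of $hp$-FEM for the integral fractional Laplacian in 1D. In \emph{Spectral and High Order Methods for Partial Differential Equations ICOSAHOM 2020+1}, pages 291--306. Springer, 2023.

\bibitem[BFM24]{BFM24} B.~Bahr, M.~Faustmann, and J.M.~Melenk. An implementation of $hp$-FEM for the fractional Laplacian. \emph{Comput. Math. Appl.}, 176:324--348, 2024. arXiv:2407.11482.

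\bibitem[BFM$^+$26]{BFM26} B.~Bahr, M.~Faustmann, C.~Marcati, J.M.~Melenk, and C.~Schwab. Exponential convergence of $hp$-FEM for the integral fractional Laplacian on cuboids. arXiv:2603.09449, 2026.

\bibitem[BLN22]{BLN23} J.P.~Borthagaray, W.~Li, and R.H.~Nochetto. Fractional elliptic problems on Lipschitz domains: regularity and approximation. arXiv:2212.14070, 2022.

\bibitem[BLN24]{BLN24} J.P.~Borthagaray, W.~Li, and R.H.~Nochetto. Quasi-linear fractional-order operators in Lipschitz domains. \emph{SIAM J. Math. Anal.}, 56, 2024.

\bibitem[BN23]{BN23} J.P.~Borthagaray and R.H.~Nochetto. Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains. \emph{J. Funct. Anal.}, 284(6):109829, 2023.

\bibitem[CLS15]{CLS15} E.B.~Chin, J.B.~Lasserre, and N.~Sukumar. Numerical integration of homogeneous functions on convex and nonconvex polygons and polyhedra. \emph{Comput. Mech.}, 56:967--981, 2015.

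\bibitem[CS07]{CS07} L.~Caffarelli and L.~Silvestre. An extension problem related to the fractional Laplacian. \emph{Comm. Partial Differential Equations}, 32:1245--1260, 2007.

\bibitem[CS12]{CS12} A.~Chernov and C.~Schwab. Exponential convergence of Gauss-Jacobi quadratures for singular integrals over simplices in arbitrary dimension. \emph{SIAM J. Numer. Anal.}, 50(3):1433--1455, 2012.

\bibitem[CSW20]{CSW21} H.~Chen, C.~Sheng, and L.-L.~Wang. On explicit form of the FEM stiffness matrix for the integral fractional Laplacian on non-uniform meshes. arXiv:2009.04886, 2020.

\bibitem[FMMS22]{FMMS22} M.~Faustmann, C.~Marcati, J.M.~Melenk, and C.~Schwab. Weighted analytic regularity for the integral fractional Laplacian in polygons. \emph{SIAM J. Math. Anal.}, 54(6):6323--6357, 2022.

\bibitem[FMMS23a]{FMMS23a} M.~Faustmann, C.~Marcati, J.M.~Melenk, and C.~Schwab. Exponential convergence of $hp$-FEM for the integral fractional Laplacian in polygons. \emph{SIAM J. Numer. Anal.}, 61(6):2601--2622, 2023.

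\bibitem[FMMS23b]{FMMS23b} M.~Faustmann, C.~Marcati, J.M.~Melenk, and C.~Schwab. Weighted analytic regularity for the integral fractional Laplacian in polyhedra. arXiv:2307.11679, 2023.

\bibitem[LS12]{LS12} M.~Lenoir and N.~Salles. Evaluation of 3-D singular and nearly singular integrals in Galerkin BEM for thin layers. \emph{SIAM J. Sci. Comput.}, 34(6):A3057--A3078, 2012.

\bibitem[Mai95]{Mai95} M.~Maischak. \emph{Hp-Methoden f\"ur Randintegralgleichungen bei 3D-Problemen: Theorie und Implementierung}. PhD thesis, Universit\"at Hannover, 1995.

\bibitem[RS72]{RS72} C.P.~Rourke and B.J.~Sanderson. \emph{Introduction to Piecewise-Linear Topology}. Springer, 1972.

\bibitem[Sch98]{Sch98} C.~Schwab. \emph{$p$- and $hp$-Finite Element Methods}. Clarendon Press, Oxford, 1998.

\bibitem[Sic62]{Sic62} J.~Siciak. On some extremal functions and their applications in the theory of analytic functions of several complex variables. \emph{Trans. Amer. Math. Soc.}, 105:322--357, 1962.

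\bibitem[SS11]{SS11} S.A.~Sauter and C.~Schwab. \emph{Boundary Element Methods}. Springer, 2011.

\bibitem[Str71]{Str71} A.H.~Stroud. \emph{Approximate Calculation of Multiple Integrals}. Prentice-Hall, 1971.

\bibitem[Tau25]{Tau25} J.~Tausch. Quadrature for singular integrals over convex polytopes. arXiv:2511.13974, 2025.
\end{thebibliography}

\end{document}
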